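\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\osc}{\mathsf{O}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[$T$-duality for affine torus bundles over stacks]{Periodic twisted cohomology, $K$-theory and $T$-duality for affine torus bundles over stacks}
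\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bunke, Schick and Spitzweck proved that $T$-duality of principal circle bundles induces isomorphisms in the periodic twisted cohomology of stacks and in the delocalized cohomology of orbispaces. They left the case of $K$-theory open. Dove and Schick settled it for circle bundles with an action of a compact Lie group, and left the case of higher rank open.

We treat affine torus bundles of any rank over locally compact stacks, and show that the $T$-duality transformation is invertible
\begin{itemize}
\item in periodic twisted cohomology with unbounded coefficients,
\item in twisted periodic delocalized cohomology of orbispaces,
\item and in groupoid equivariant $KK$-theory, if the vertical bundle has a metric.
\end{itemize}
The last statement is the main result. For a second countable base with a Haar system it gives an integral isomorphism in twisted $K$-theory whenever the base is proper or the monodromy is finite.
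\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Periodic twisted cohomology}

\subsubsection{}
Let $G\to Y$ be a gerbe with band $U(1)$ over a locally compact stack, and let $F$ be a complex of sheaves on $Y$. The cohomology of $G$ with coefficients in $F$ carries an operator $D$ of degree $-2$. For the trivial gerbe this cohomology is $H^*(Y;F)[[z]]$, and $D=\frac{d}{dz}$. Bunke, Schick and Spitzweck \cite{BSS} invert $D$ by a homotopy limit and obtain the periodic twisted cohomology $H^*_{per}(Y,G;F)$. For an orbispace they apply this construction to the loop stack. The result is the delocalized theory $H^*_{deloc,per}(Y,G)$.

\subsubsection{}
They then prove that $T$-duality of principal circle bundles induces isomorphisms in both theories \cite[Secs.~4.3 and 5.4]{BSS}. For the twisted $K$-theory of orbispaces they deduce an isomorphism after complexification, and point out that the integral statement is open \cite[Sec.~1.2]{BSS}. We extend both theorems to torus bundles of any rank with monodromy. We also prove the integral statement for such bundles, over a much larger class of stacks than orbispaces.

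\subsection{$T$-duality}

\subsubsection{}
Put $\TT:=\R^n/\Z^n$. An affine torus bundle $E\to B$ is a locally trivial bundle with fiber $\TT$ and structure group $\TT\rtimes GL(n,\Z)$. The linear parts of its transition functions define a flat vector bundle $V\to B$, the vertical bundle. We write $\fo$ for the orientation sheaf of $V$. We study diagrams
\begin{equation}\label{diagram}
\vcenter{\xymatrix@C=1.3em@R=1.3em{
&p^*G\ar[dl]_q\ar[dr]\ar[rr]^u&&\hat p^*\hat G\ar[dl]\ar[dr]^{\hat q}&\\
G\ar[dr]&&E\times_B\hat E\ar[dl]^p\ar[dr]_{\hat p}&&\hat G\ar[dl]\\
&E\ar[dr]&&\hat E\ar[dl]&\\
&&B&&}}
\end{equation}
in which $E,\hat E$ are affine torus bundles over a locally compact stack, $G,\hat G$ are $U(1)$-gerbes, and $u$ is an isomorphism of gerbes. We call (\ref{diagram}) a $T$-duality diagram of rank $n$ if, locally on $B$, the bundles and gerbes can be trivialized so that $u$ is given by the Poincar\'e bundle (Definition \ref{deftd}). In each theory the $T$-duality transformation consists of pulling back along $p$, applying $u$, and integrating along $\hat p$.

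\begin{theorem}[Theorem \ref{thmper}]\label{intro1}
For every $T$-duality diagram of rank $n$ and every, possibly unbounded, complex of sheaves $F$ on $B$ the $T$-duality transformation
$$T\colon H^{*+n}_{per}(E,G;F\otimes\fo)\to H^*_{per}(\hat E,\hat G;F)$$
is an isomorphism.
\end{theorem}

\subsubsection{}
Let $B$ be an orbispace. The fiber of the loop stack $LE\to LB$ over an automorphism $g$ of a point is the fixed point set of $g$ on a torus. For principal bundles this set is empty or the whole torus, and the proof in \cite{BSS} depends on this. With monodromy it is a finite union of tori whose dimension varies with $g$. The degree shift and the orientation sheaf then vary over $LB$, too. We indicate this correction by writing $G+V$ (Definition \ref{defdeloc}).

\begin{theorem}[Theorem \ref{thmdeloc}]\label{intro2}
For every $T$-duality diagram of rank $n$ over a locally compact orbispace the $T$-duality transformation
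$$T\colon H^*_{deloc,per}(E,G+V)\to H^*_{deloc,per}(\hat E,\hat G)$$
is an isomorphism.
\end{theorem}

Over $g$ the transformation is the tensor product of a $T$-duality of lower rank and a finite Fourier transform between the sets of components of the two fixed point sets.

\subsection{Twisted $K$-theory}

\subsubsection{}
Assume now that $B$ is presented by a second countable locally compact Hausdorff groupoid $\Gamma$ with a Haar system. The gerbes define $\Gamma$-$C^*$-algebras $A$ and $\hat A$. A Euclidean metric on $V$ defines a Clifford algebra $\cC$ and a Dirac class along the fibers of $E$. The $T$-duality transformation is then an element of Le Gall's group $KK^\Gamma(A\otimes\cC,\hat A)$. Our main result is the following.

\begin{theorem}[Theorem \ref{thmkk}, Corollary \ref{cork}]\label{intro3}
If $V$ has a Euclidean metric, then $T\in KK^\Gamma(A\otimes\cC,\hat A)$ is invertible. In particular
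$$T\colon K^*(E,G+V)\to K^*(\hat E,\hat G)$$
is an isomorphism. A metric exists if $B$ is proper, and also if the monodromy is finite.
\end{theorem}

For principal bundles no condition on the stabilizers is needed, and the conclusion reads $K^{*+n}(E,G)\cong K^*(\hat E,\hat G)$. For orbispaces and for actions of compact groups no condition on the monodromy is needed. Without a metric our Dirac class is not defined, and we make no assertion about $K$-theory.

\subsubsection{}
The closest earlier result is due to Dove and Schick \cite{DS}. They prove that the transformation is an isomorphism for principal circle bundles over finite $H$-CW-complexes, where $H$ is a compact Lie group. They leave fibers of dimension $n>1$ to future work, and they mention the $K$-theory of stacks as a further generalization. Theorem \ref{intro3} covers both.

Over spaces, higher rank is treated by Bunke, Rumpf and Schick \cite{BRS}, and monodromy by Baraglia \cite{Ba1}. Over $[*/H]$ with $H$ finite, Schneider \cite{Sch} obtains an isomorphism for principal bundles of any rank from the Connes--Thom isomorphism. Over the same base, Gomi, Kubota and Thiang \cite{GKT} prove that the pull-push transformation is an isomorphism for the diagrams coming from twisted crystallographic groups; see \cite{NPW} for a related duality for linear actions. The papers \cite{GKT} and \cite{Ba2} also allow antilinear symmetries, which we do not consider.

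Daenzer \cite{Da}, following Mathai and Rosenberg \cite{MR}, dualizes principal bundles over groupoids. His input includes an $\R^n$-equivariant structure on the gerbe, and his isomorphism is the Connes--Thom map. Theorem \ref{intro3} assumes no such structure, allows monodromy, and concerns the pull-push transformation itself.

\subsubsection{}
Theorem \ref{intro1} follows from descent and a local calculation which extends the rank one example in \cite[Sec.~4.3]{BSS}. The other two theorems cannot be checked on an atlas of $B$, because the stabilizers matter. They rest on Proposition \ref{normal}: in any $T$-duality diagram the two gerbes carry canonical flat structures along the fibers, and $u$ becomes parallel after a canonical homotopy. The construction averages over the tori and never over the groupoid, so it does not require $B$ to be proper. Related structures appear in \cite{Sch} for finite groups and in \cite{BN} for manifolds.

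With these flat structures, a version of the classical Weil--Brezin--Zak transform turns the composition of $T$ with the opposite transformation into a harmonic oscillator. We finish by scaling the translation action down to the trivial one. This last device comes from the proofs of the Thom isomorphism for crossed products \cite{Co,FS}.

\section{Gerbes and periodization}

\subsection{Sheaves on locally compact stacks}

\subsubsection{}
Spaces are locally compact and Hausdorff. A stack $Y$ is locally compact if it has an atlas $X\to Y$ such that $X$ and $X\times_YX$ are spaces in this sense. For a space $U$ let $\cD(U)$ be the $\infty$-category of sheaves on $U$ with values in the unbounded derived $\infty$-category of $\Z$. For a stack $Y$ let $\cD(Y)$ be the limit of these categories over the nerve of an atlas, formed along the pull-back functors. By a complex of sheaves on $Y$ we mean an object of $\cD(Y)$.\footnote{The site used in \cite{BSS} also carries sheaves which are not compatible with pull-back, such as the sheaf of continuous real functions. We exclude them because the projection formula, on which integration rests, can fail for them. In this example, for $S^1\to *$, it would identify $\R$ with $C(S^1,\R)$.}

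We write $C(Y;F)$ for the derived global sections, and we omit pull-backs of coefficients from the notation.

\subsubsection{}
We use three standard facts. They follow from descent, proper base change, the projection formula and homotopy invariance for sheaves on spaces; see \cite[Sec.~7.3]{Lu} and \cite{Vo}.
\begin{enumerate}
\item[(S1)] If $Y\to B$ is a map and $X^\bullet$ is the nerve of an atlas of $B$, then $C(Y;F)\simeq\lim C(Y\times_BX^\bullet;F)$.
\item[(S2)] Let $\varphi\colon Y'\to Y$ be a locally trivial bundle of closed $r$-manifolds, possibly empty or disconnected, with fiberwise orientation sheaf $\fo_\varphi$. Then $\varphi_*$ commutes with base change and satisfies the projection formula. The map $\varphi_*\fo_\varphi\to (R^r\varphi_*\fo_\varphi)[-r]\to\Z[-r]$ gives an integration map
$$\varphi_!\colon C(Y';F\otimes\fo_\varphi)[r]\to C(Y;F)\ ,$$
which is compatible with base change and composition. These compatibilities are coherent, since the space of maps from a complex in degrees $\le r$ to $\Z[-r]$ is discrete.
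\item[(S3)] Let $U$ be a space and $F\in\cD(U)$. For a differentiable stack $Y$ with homotopy type $|Y|$ we have $C(U\times Y;F)\simeq R\Hom(C_*|Y|,C(U;F))$. This is natural in $Y$ and identifies (S2) with the usual integration over the fiber.
\end{enumerate}

\subsection{The periodization}

\subsubsection{}
We recall the construction of \cite[Secs.~2.2 and 2.4]{BSS}. Let $G\to Y$ be a $U(1)$-gerbe and $F\in\cD(Y)$. Fix a line bundle of degree one on the oriented torus $U(1)^2$. Tensoring with it gives a map $m\colon U(1)^2\times G\to G$ over $Y$, naturally in $G$. With the projection $\mathrm{pr}\colon U(1)^2\times G\to G$ we put
$$D:=\mathrm{pr}_!\circ m^*\colon C(G;F)[2]\to C(G;F)\ .$$

\begin{defn}
The periodic twisted cohomology $H^*_{per}(Y,G;F)$ is the cohomology of
$$C_{per}(Y,G;F):=\lim\big(C(G;F)\xleftarrow{D}C(G;F)[2]\xleftarrow{D}C(G;F)[4]\xleftarrow{D}\cdots\big)\ .$$
\end{defn}

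Global sections commute with limits. So for bounded below $F$ these are the groups of \cite{BSS}.

\subsubsection{}\label{commute}
Let $\varphi\colon Y'\to Y$ be a map and let $G'$ be a gerbe with an isomorphism to $\varphi^*G$. The map $m$ for $G'$ is the base change along $\varphi$ of the map $m$ for $G$, and the same holds for $\mathrm{pr}$. By (S2), pull-back along $G'\to G$ therefore commutes with $D$. So does integration along $G'\to G$ if $\varphi$ is a bundle of closed manifolds. The homotopies are natural under base change in $Y$. Hence both operations induce maps of towers and of their limits, compatibly with (S1).

\subsubsection{}
Let $T\colon C\to C'$ be a map between complexes with endomorphisms $D$ of degree $-2$, and let a homotopy $TD\simeq DT$ be given.

\begin{lem}\label{nilp}
If $D^n$ annihilates the kernel and the cokernel of $H^*(T)$, then $T$ induces an equivalence between the limits of the two towers.
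\end{lem}
\begin{proof}
The cone of $T$ inherits an endomorphism $D$. By the long exact sequence, $D^{2n}$ vanishes on its cohomology. So $\lim$ and $\lim^1$ of the cohomology of its tower vanish. By the Milnor sequence the limit of this tower is zero.
\end{proof}

\section{$T$-duality}

\subsection{$T$-duality diagrams of rank $n$}

\subsubsection{}
Write $\chi(t):=\exp(2\pi it)$. The Poincar\'e bundle $\cP\to\TT\times\TT$ is the Hermitian line bundle with connection whose pull-back to $\R^n\times\R^n$ has a unit section $s$ with
\begin{equation}\label{poincare}
s(x+k,y+l)=\chi(k\cdot y)\,s(x,y)\quad(k,l\in\Z^n)\ ,\qquad\nabla s=2\pi i\,(x\cdot dy)\,s\ .
\end{equation}
Its curvature is $2\pi i\,\omega$, where $\omega:=\sum_jdx_j\wedge dy_j$. The standard diagram is the diagram (\ref{diagram}) over a point with $E=\hat E=\TT$, with trivial gerbes, and with $u$ given by $\cP$.

\begin{defn}\label{deftd}
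The diagram (\ref{diagram}) is a $T$-duality diagram of rank $n$ if its pull-back to some atlas $X\to B$ is isomorphic to the product of $X$ with the standard diagram. The isomorphism is required to be affine on the torus bundles and to preserve the bands of the gerbes. We call such an atlas trivializing.
\end{defn}

\subsubsection{}\label{opposite}
Any atlas becomes trivializing after passing to an open covering. The diagrams of \cite[Sec.~4.1]{BSS} are $T$-duality diagrams of rank one, because a map from a space to $\cB U(1)$ locally factors through the point.

The definition can also be checked on fibers, as in \cite{BRS,DS}. Suppose that both gerbes are trivial on the fibers over a point of an atlas, and that the component of the class of $u$ in $H^1(\TT;\Z)\otimes H^1(\TT;\Z)$ is unimodular. We can make the diagram standard at this point by changing the basis of one lattice and the trivializations of the gerbes. By continuity of cohomology along the compact fibers it is then standard in a neighborhood.

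The opposite diagram is obtained by exchanging the two sides and inverting $u$. It is again a $T$-duality diagram, since the flip of $\TT\times\TT$ pulls $\cP^*$ back to a bundle isomorphic to $\cP$.

\subsection{The transformation in periodic twisted cohomology}

\subsubsection{}
Consider a $T$-duality diagram of rank $n$ and $F\in\cD(B)$. The fiberwise orientation sheaf of $\hat q$ is the pull-back of $\fo$. We put
\begin{equation}\label{deft}
T:=\hat q_!\circ(u^{-1})^*\circ q^*\colon C(G;F\otimes\fo)[n]\to C(\hat G;F)\ .
\end{equation}
By \ref{commute} this map commutes with $D$.

\begin{theorem}\label{thmper}
The induced map $T\colon C_{per}(E,G;F\otimes\fo)[n]\to C_{per}(\hat E,\hat G;F)$ is an equivalence.
\end{theorem}
\begin{proof}
We apply (S1) to a trivializing atlas and interchange the two limits. This reduces the assertion to the product of a space $U$ with the standard diagram.

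Put $H:=H^*(U;F)$, and let $H[[z]]$ be the graded group with $\prod_{j\ge0}H^{k-2j}z^j$ in degree $k$. By (S3) the cohomology of $G=U\times\TT\times\cB U(1)$ is the sum of the groups $dx_I\,H[[z]]$ over $I\subseteq\{1,\dots,n\}$. The same holds for $\hat G$ with $dy_I$ in place of $dx_I$. The map $m^*$ adds the orientation class of $U(1)^2$ to $z$, so $D=\frac d{dz}$. The map $(u^{-1})^*$ substitutes $z\pm\omega$ for $z$. Each $dx_j\wedge dy_j$ has square zero, and therefore
$$\phi(z\pm\omega)=\prod_{j=1}^n(1\pm dx_j\wedge dy_j\,D)\,\phi(z)\ ,\qquad\phi\in H[[z]]\ .$$
Integration along $\hat q$ takes the coefficient of $dx_1\wedge\dots\wedge dx_n$. With $I^c$ the complement of $I$ we get
\begin{equation}\label{local}
T(dx_I\,\phi)=\pm\,dy_{I^c}\,D^{n-|I|}\phi\ .
\end{equation}
Thus $D^n$ annihilates the kernel and the cokernel of $H^*(T)$, and Lemma \ref{nilp} applies.
\end{proof}

\subsection{The geometry of $T$-duality diagrams}

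\subsubsection{}\label{cocycles}
Fix a trivializing atlas $X\to B$ together with a trivialization, and let $\Gamma:=X\times_BX$. An arrow $\gamma\in\Gamma$ acts on the fibers of $E$ and $\hat E$ by affine maps
$$\gamma x=\alpha x+a\ ,\qquad\gamma y=\hat\alpha y+\hat a\ ,$$
which depend continuously on $\gamma$. We write $w=(x,y)$, and we usually omit the point of $X$ from the notation.

The gerbe $G$ is trivialized over the atlas $X\times\TT$ of $E$. It is therefore given by a Hermitian line bundle $J\to\Gamma\times\TT$ with an associative unitary multiplication
$$J(\delta,\gamma x)\otimes J(\gamma,x)\to J(\delta\gamma,x)\ .$$
In the same way $\hat G$ is given by $\hat J$. The line bundle
$$Q(\gamma,w):=\cP(\gamma w)\otimes\cP(w)^*$$
has a multiplication given by contraction. The isomorphism $u$ amounts to a multiplicative unitary isomorphism
\begin{equation}\label{mu}
\mu\colon J(\gamma,x)\otimes\hat J(\gamma,y)^*\to Q(\gamma,w)\ .
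\end{equation}

\begin{lem}\label{dual}
We have $\alpha^t\hat\alpha=1$. The connection on $Q$ along $\TT\times\TT$ induced from $\cP$ is flat.
\end{lem}
\begin{proof}
Fix $\gamma$. The Chern class of the right-hand side of (\ref{mu}) is $\pm[\gamma^*\omega-\omega]$, which lies in $H^1\otimes H^1$. That of the left-hand side lies in $H^2\otimes H^0\oplus H^0\otimes H^2$. So both vanish. The form $\gamma^*\omega-\omega$ has constant coefficients, hence is zero. This gives both assertions.
\end{proof}

In particular, the vertical bundle $\hat V$ of $\hat E$ is dual to $V$.

\subsubsection{}
Let $U$ be a space. A flat structure on a Hermitian line bundle $J\to U\times\TT$ is a continuous unitary action $(\tau_v)_{v\in\R^n}$ which lifts the translation action on $\TT$. Maps commuting with these actions are called parallel. By Lemma \ref{dual}, parallel transport along segments is a flat structure on $Q$, with $\R^{2n}$ in place of $\R^n$. The multiplication of $Q$ is parallel.

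\begin{lem}\label{torsor}
Let $\tau$ be a flat structure on $J\to U\times\TT$. Then the flat structures on $J$ are exactly those given at $(b,x)$ by
$$\tau'_v=\chi\big(\lambda(b)\cdot v+f(b,x+v)-f(b,x)\big)\,\tau_v\ ,$$
where $\lambda\colon U\to\R^n$ and $f\colon U\times\TT\to\R$ are continuous and $\int_\TT f(b,x)\,dx=0$. The pair $(\lambda,f)$ is determined by $\tau'$.
\end{lem}
\begin{proof}
The formula clearly defines a flat structure. Conversely, write $\tau'_v=\chi(c(b,x,v))\tau_v$, where $c$ is the unique continuous real function with this property and $c(b,x,0)=0$. By uniqueness of such lifts,
$$c(b,x,v+v')=c(b,x,v)+c(b,x+v,v')\ .$$
Fix $b$ and put $\phi(v):=c(b,0,v)$. Then $c(b,x,v)=\phi(x+v)-\phi(x)$ for $x,v\in\R^n$, and $\phi(k+v)=\phi(k)+\phi(v)$ for $k\in\Z^n$. Let $\lambda(b)$ be the linear form which agrees with $\phi$ on $\Z^n$. Then $\phi-\lambda(b)$ is periodic, and we get $f(b,\cdot)$ by subtracting its mean. These choices are forced, and they are continuous in $b$.
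\end{proof}

\subsubsection{}
Call a real function on $\TT\times\TT$ reduced if its integral over either variable vanishes identically. A continuous function of mean zero decomposes uniquely as $f_1(x)+f_2(y)+f_{12}(x,y)$, where $f_1,f_2$ have mean zero and $f_{12}$ is reduced. Indeed, $f_1$ and $f_2$ are its partial integrals. The action of $\Gamma$ preserves reduced functions, because it is a product of two measure preserving maps.

\begin{prop}\label{normal}
There is a unique triple consisting of flat structures on $J$ and $\hat J$ and a continuous function $h\colon\Gamma\times\TT\times\TT\to\R$, such that each $h(\gamma,\cdot)$ is reduced and $\chi(h)\mu$ is parallel. For this triple the multiplications of $J$ and $\hat J$ are parallel, and
\begin{equation}\label{hcocycle}
h(\delta\gamma,w)=h(\delta,\gamma w)+h(\gamma,w)\ .
\end{equation}
\end{prop}
\begin{proof}
Restricting (\ref{mu}) to $y=0$ gives $J(\gamma,x)\cong Q(\gamma,x,0)\otimes\hat J(\gamma,0)$. Hence $J$ has a flat structure. Restriction to $x=0$ gives one on $\hat J$. We transport the resulting flat structure on $J\otimes\hat J^*$ by $\mu$ and compare it with that of $Q$. By Lemma \ref{torsor} the difference is a pair
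$$\big((\lambda_1,\lambda_2),\ f_1+f_2+f_{12}\big)\ ,$$
depending continuously on $\gamma$. By the same lemma, a change of the flat structure of $J$ adds an arbitrary pair to $(\lambda_1,f_1)$ and leaves the other terms alone. A change of that of $\hat J$ does the same to $(\lambda_2,f_2)$. Multiplication of $\mu$ by $\chi(h)$ with reduced $h$ adds $h$ to $f_{12}$. So there is exactly one way to make the difference zero. The argument also proves uniqueness over each single arrow.

Let $\delta,\gamma$ be composable. We give $J(\delta\gamma,\cdot)$ the flat structure induced by multiplication from $J(\delta,\gamma\,\cdot)\otimes J(\gamma,\cdot)$, and do the same for $\hat J$. Let $h'$ be the right-hand side of (\ref{hcocycle}); it is reduced. Since $\mu$ is multiplicative and the multiplication of $Q$ is parallel, $\chi(h')\mu$ is parallel over $\delta\gamma$ for these structures. Uniqueness over $\delta\gamma$ gives the remaining assertions.
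\end{proof}

By (\ref{hcocycle}) all the isomorphisms
\begin{equation}\label{mut}
\mu_t:=\chi(th)\,\mu\ ,\qquad t\in[0,1]\ ,
\end{equation}
are multiplicative. They connect $\mu$ with the parallel isomorphism $\mu_1$.

\section{Orbispaces}

\subsection{The transformation in delocalized cohomology}

\subsubsection{}
Let $B$ be a locally compact orbispace \cite[Sec.~5.1]{BSS}. We choose the trivializing atlas so that $\Gamma$ is \'etale with finite stabilizers. The space $W\subseteq\Gamma$ of arrows with equal source and range is an atlas of the loop stack $LB$. The pull-back of $LE$ to $W$ is $\{(g,x)\in W\times\TT\mid gx=x\}$, and similarly for $L\hat E$. We have $L(E\times_B\hat E)\cong LE\times_{LB}L\hat E$. Since the units are open in $\Gamma$, a relation $g^N=1$ persists in a neighborhood of $g$ in $W$.

\begin{lem}\label{bundle}
Locally on $W$, the map $LE\to LB$ is a trivial bundle of closed manifolds. Its fiber over $g$ is a finite, possibly empty, union of translates of the subtorus with Lie algebra $V^g:=\ker(\alpha-1)$.
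\end{lem}
\begin{proof}
The fiber is empty or a coset of the closed subgroup $\TT^\alpha$ of fixed points of $\alpha$. This gives its description.

Fix $g_0\in W$ with $g_0^N=1$. For $g$ near $g_0$ we have $gx=g_0x+c(g)$, where $c$ is a continuous $\R^n$-valued function with $c(g_0)=0$. The relation $g^N=1$ shows that $(1+\alpha+\dots+\alpha^{N-1})c(g)$ lies in $\Z^n$. It therefore vanishes near $g_0$. Since $\alpha^N=1$, it follows that $c(g)=(1-\alpha)t(g)$ for a continuous $\R^n$-valued function $t$. Then $g(x+t(g))=g_0x+t(g)$. So translation by $t(g)$ is a local trivialization.
\end{proof}

\subsubsection{}\label{localsystem}
We recall the local system $\cL$ on $LE$ from \cite[Sec.~2.5]{BSS2}. If $gx=x$ and $g^N=1$, multiplication gives $J(g,x)^{\otimes N}\cong J(1,x)\cong\C$. The sections of $\cL$ are the continuous sections of $J$ whose $N$-th power is locally constant. This condition is independent of $N$ and invariant under conjugation. In the same way we get $\hat\cL$ on $L\hat E$.

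At a fixed point $w$ of $g$ we have $Q(g,w)=\C$. As $\mu$ is multiplicative, it induces an isomorphism between the pull-backs of $\cL$ and $\hat\cL$ to $LE\times_{LB}L\hat E$.

\subsubsection{}
The spaces $V^g$ form a vector bundle of locally constant rank $r$ over $LB$. Let $\fw\in\cD(LB)$ be its orientation sheaf, shifted by $[r]$. Let $G_L$ and $\hat G_L$ be the pull-backs of the gerbes to $LE$ and $L\hat E$.

\begin{defn}\label{defdeloc}
We put
\begin{align*}
H^*_{deloc,per}(\hat E,\hat G)&:=H^*_{per}(L\hat E,\hat G_L;\hat\cL)\ ,\\
H^*_{deloc,per}(E,G+V)&:=H^*_{per}(LE,G_L;\cL\otimes\fw)\ .
\end{align*}
The $T$-duality transformation from the second group to the first is given by formula (\ref{deft}) for the correspondence $LE\times_{LB}L\hat E$, combined with the isomorphism of local systems in \ref{localsystem}.
\end{defn}

The integration map exists by Lemma \ref{bundle}. The first line is the definition of \cite{BSS}. For principal bundles the second group is $H^{*+n}_{deloc,per}(E,G)$.

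\subsection{Fixed points on dual tori}

\subsubsection{}
Fix $g\in W$ with $g^N=1$. Let $Y$ and $\hat Y$ be its fixed point sets in the fibers of $E$ and $\hat E$.

\begin{prop}\label{fixed}
\begin{enumerate}
\item If $\hat Y=\emptyset$, then $\cL$ has non-trivial holonomy on every component of $Y$. If $\hat Y\ne\emptyset$, then $\cL$ is trivial on every component of $Y$. The same holds with the two sides exchanged.
\item Assume that $Y$ and $\hat Y$ are non-empty, and trivialize the local systems on their components. Then the isomorphism of \ref{localsystem} is given by an invertible square matrix $\kappa$, indexed by $\pi_0(Y)\times\pi_0(\hat Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the triple of Proposition \ref{normal}. The multiplication of $J$ is parallel, so $\tau_v$ preserves $N$-th powers for $v\in V^g$. Hence the sections of $\cL$ over $Y$ are the parallel sections of $J$, and likewise for $\hat\cL$. For $w\in Y\times\hat Y$ equation (\ref{hcocycle}) gives $Nh(g,w)=h(1,w)=0$. So $\mu=\mu_1$ at these points.

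Choose lifts $a,\hat a\in\R^n$ of the translation parts of $g$. We work on universal coverings. By (\ref{poincare}) and Lemma \ref{dual}, the section $s(\alpha x+a,\hat\alpha y+\hat a)\otimes s(x,y)^*$ of $Q$ has connection form $2\pi i\,a\cdot\hat\alpha\,dy$. There are therefore parallel unit sections $\ell,\hat\ell$ of the lifts of $J(g,\cdot)$ and $\hat J(g,\cdot)$ with
\begin{equation}\label{muexplicit}
\mu_1\big(\ell(x)\otimes\hat\ell(y)^*\big)=\chi(-a\cdot\hat\alpha y)\,s(\alpha x+a,\hat\alpha y+\hat a)\otimes s(x,y)^*\ .
\end{equation}
Translating $x$ or $y$ by $k\in\Z^n$ in this formula gives
$$\ell(x+k)=\chi(\alpha k\cdot\hat a)\,\ell(x)\ ,\qquad\hat\ell(y+k)=\chi(a\cdot\hat\alpha k)\,\hat\ell(y)\ .$$
The fundamental group of a component of $Y$ is $\Z^n\cap V^g$. So $\cL$ is trivial on it if and only if $\chi(k\cdot\hat a)=1$ for all $k\in\Z^n\cap V^g$. By Lemma \ref{dual} this lattice is the annihilator of the closed subgroup $(\hat\alpha-1)\TT$. The condition thus says that $\hat a\in(\hat\alpha-1)\TT$, which means $\hat Y\ne\emptyset$. The second formula gives the statement for $\hat\cL$ in the same way. This proves (1).

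If $x,y\in\R^n$ represent fixed points, then by (\ref{poincare}) the right-hand side of (\ref{muexplicit}) is the number
$$\chi\big(-a\cdot\hat\alpha y+(\alpha x+a-x)\cdot y\big)\ .$$
Fix one such pair $(x_0,y_0)$ and write $x=x_0+\xi$ and $y=y_0+\eta$. Then $\xi$ and $\eta$ represent elements of $\TT^\alpha$ and $\TT^{\hat\alpha}$. Up to a unit factor depending only on $\xi$ and one depending only on $\eta$, this number is
\begin{equation}\label{pairing}
\chi\big((\alpha-1)\xi\cdot\eta\big)\ .
\end{equation}
Put $\Lambda:=\Z^n/(\alpha-1)\Z^n$. The map $\xi\mapsto(\alpha-1)\xi$ identifies $\pi_0(\TT^\alpha)$ with
$$\big(\Z^n\cap(\alpha-1)\R^n\big)/(\alpha-1)\Z^n=\Lambda_{tors}\ .$$
By Lemma \ref{dual} the group $\TT^{\hat\alpha}$ is the Pontrjagin dual of $\Lambda$, so $\pi_0(\TT^{\hat\alpha})$ is the dual of $\Lambda_{tors}$. The pairing (\ref{pairing}) is the evaluation of characters. After rescaling its rows and columns, $\kappa$ is therefore the character table of the finite abelian group $\Lambda_{tors}$. This matrix is invertible.
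\end{proof}

\subsubsection{}
For example, a reflection of the circle has two fixed points on either side, and $\kappa$ can be rescaled to $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. For linear $g$ the duality of the two component groups is familiar from the work of Niblo, Plymen, Wright and their collaborators on Langlands dual tori, and we do not claim it as new. For rotations of the circle, assertion (1) is contained in \cite[Sec.~5.3]{BSS}.

\subsection{The delocalized transformation is an isomorphism}

\subsubsection{}
We consider a $T$-duality diagram of rank $n$ over a locally compact orbispace.

\begin{theorem}\label{thmdeloc}
The map $T\colon H^*_{deloc,per}(E,G+V)\to H^*_{deloc,per}(\hat E,\hat G)$ is an isomorphism.
\end{theorem}
\begin{proof}
Over a small neighborhood $U$ of $g\in W$, Lemma \ref{bundle} identifies the loop stacks with $U\times Y$ and $U\times\hat Y$. The gerbes are trivial there. The identifications are translations by continuous $\R^n$-valued functions, so parallel transport identifies the line bundle defining $u$ with the pull-back of $\cP_{|Y\times\hat Y}$. Since $Y$ and $\hat Y$ are compact, we can shrink $U$ so that the local systems and their isomorphism are pulled back from the fiber over $g$, too.

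Such neighborhoods form an atlas of $LB$. Every term of its nerve is a disjoint union of spaces over which all data are products in this sense. By (S1) it suffices to treat one such space $U$.

Suppose that $\hat Y$ is empty. A non-trivial complex local system of rank one on a torus has no cohomology. By Proposition \ref{fixed}(1) and base change, the push-forward of $\cL$ along $U\times Y\times\cB U(1)\to U\times\cB U(1)$ vanishes. Hence the source and the target of $T$ are both zero. The same argument applies if $Y$ is empty.

Now let both be non-empty. Translations identify all components of $Y$ with one $r$-torus, and all components of $\hat Y$ with another. On each component of $Y\times\hat Y$ the real Chern class of $\cP$ is represented, up to sign, by the restriction of $\omega$ to $V^g\times\hat V^g$. Since $g$ has finite order, the pairing between $V^g$ and $\hat V^g$ is non-degenerate. In dual bases the restriction is $\sum_{j=1}^rdx_j\wedge dy_j$.

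We repeat the calculation in the proof of Theorem \ref{thmper} with $H=H^*(U;\C)$. It shows that, before periodization, $H^*(T)$ is a non-zero multiple of the tensor product of $\kappa$ with the map (\ref{local}) in rank $r$. By Proposition \ref{fixed}(2) its kernel and cokernel are annihilated by $D^r$. Lemma \ref{nilp} finishes the proof.
\end{proof}

\section{Twisted $K$-theory}

\subsection{Equivariant $KK$-theory}

\subsubsection{}\label{assume}
In this section $B$ is presented by a second countable locally compact Hausdorff groupoid $\Gamma\rightrightarrows X$ with a Haar system. These properties survive the passage to a countable open covering of $X$, so we can assume that the atlas is trivializing. We also assume that $V$ has a Euclidean metric. This means a continuous $\Gamma$-invariant family of scalar products on $X\times\R^n$. We give $\hat V$ the dual metric. We choose a continuous orthonormal frame $(e_j)$ of $V$ over $X$, with dual frame $(e^j)$. None of the operators below depends on the frame.

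\subsubsection{}
Tensor products are graded and taken over $C_0(X)$ unless indicated otherwise. We write Kasparov products as compositions. We use the following results.
\begin{enumerate}
\item[(K1)] \cite{LG} Separable graded $\Gamma$-$C^*$-algebras form a category $KK^\Gamma$. Homotopic cycles give the same morphism, and equivariant imprimitivity bimodules give isomorphisms. Tensoring with a fixed algebra is a functor. The full and the reduced crossed product are functors to $KK$.
\item[(K2)] \cite{BJ} Let $\cE$ be a countably generated equivariant Hilbert module with a left action $\rho$, and let $\eth$ be an odd, invariant, regular self-adjoint operator. Suppose that $\rho(a)(1+\eth^2)^{-1}$ is compact for all $a$. Suppose also that, for $a$ in a dense subalgebra, $\rho(a)$ preserves the domain of $\eth$ and $[\eth,\rho(a)]$ is bounded. Then the bounded transform of $\eth$ defines a class in $KK^\Gamma$, and we call $(\cE,\eth)$ a cycle. Exterior products are represented by $\eth_1\otimes1+1\otimes\eth_2$.
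\item[(K3)] \cite[Thm.~13]{Ku} Let $\cN$ be an equivariant Hilbert bimodule with left action by compact operators, so that $(\cN,0)$ is a cycle. Let $(\cE,\eth)$ and $(\cE',\eth')$ be cycles, where $\cE'$ is the interior tensor product of $\cN$ and $\cE$. Suppose that, for a total set of homogeneous $\xi\in\cN$, the operator $\theta_\xi\colon\zeta\mapsto\xi\otimes\zeta$ and its adjoint preserve domains and intertwine $\eth$ and $\eth'$, in the graded sense, up to bounded operators. Then $[\cE',\eth']=[\cE,\eth]\circ[\cN,0]$.
\end{enumerate}
The other conditions of \cite{Ku} are empty here, because the first operator is zero. The references for (K2) and (K3) are non-equivariant. They apply because our operators are exactly invariant, and because the product in $KK^\Gamma$ is characterized among equivariant cycles by the usual connection and positivity conditions.

\subsection{The $T$-duality class}

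\subsubsection{}
We use the notation of \ref{cocycles}. For $(b,x)\in X\times\TT$ let $\cH(x)$ be the space of $L^2$-sections of $\gamma\mapsto J(\gamma,\gamma^{-1}x)$ over the arrows with range $b$. The compactly supported continuous sections of $J$ make $\cH$ a continuous field of non-zero Hilbert spaces. Left multiplication gives unitaries
\begin{equation}\label{twistedaction}
J(\gamma,x)\otimes\cH(x)\to\cH(\gamma x)\ .
\end{equation}
So $\Gamma$ acts by conjugation on the algebra $A$ of $C_0$-sections of the field $\cK(\cH)$ of compact operators. We define $\hat\cH$ and $\hat A$ in the same way. Let $\cC$ and $\hat\cC$ be the algebras of $C_0$-sections over $X$ of the complex Clifford bundles of $V$ and $\hat V$, with $v^2=|v|^2$.

\begin{defn}
We put
$$K^*(E,G):=K_{-*}(A\rtimes_r\Gamma)\ ,\qquad K^*(E,G+V):=K_{-*}\big((A\otimes\cC)\rtimes_r\Gamma\big)\ .$$
\end{defn}

The algebra $A\rtimes_r\Gamma$ is Morita equivalent to the reduced twisted convolution algebra of the gerbe, so this is the twisted $K$-theory of \cite{TXL}. Conventions differ by passing from a gerbe to its inverse. This does not matter, since inverting both gerbes gives another $T$-duality diagram. A $\mathrm{Spin}^c$-structure on $V\to B$ identifies $K^*(E,G+V)$ with $K^{*+n}(E,G)$.

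\subsubsection{}
Let $R$ and $\hat R$ be the algebra $C_0(X\times\TT)$ with the actions coming from $E$ and $\hat E$. We read $\mu$ as an isomorphism $J(\gamma,x)\otimes\cP(w)\cong\cP(\gamma w)\otimes\hat J(\gamma,y)$. It gives the field $\cP\otimes\hat\cH$ an action of the type (\ref{twistedaction}), with the same line bundle $J$. Hence $\Gamma$ acts on the field
$$M(x,y):=\cK\big(\cP(x,y)\otimes\hat\cH(y),\ \cH(x)\big)\ .$$
Its $C_0$-sections form an equivariant imprimitivity bimodule $M$ between $A\otimes\hat R$ and $R\otimes\hat A$, which represents $u$. Since $\TT$ is compact, pull-back along $p$ is a homomorphism $A\to A\otimes\hat R$. Composing the two we get a class
$$[M]\in KK^\Gamma(A,R\otimes\hat A)\ .$$

\subsubsection{}
Integration is given by Kasparov's Dirac class \cite[Sec.~4]{Ka} along the fibers. On the complexified exterior algebra of a Euclidean space put
$$c(v):=v\wedge{}+\iota_v\ ,\qquad\tilde c(v):=v\wedge{}-\iota_v\ .$$
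These are anticommuting Clifford actions with $c(v)^2=|v|^2=-\tilde c(v)^2$. The algebra $R\otimes\cC$ acts by multiplication and by $c$ on the field $L^2(\TT;\Lambda^*V_\C)$ over $X$. Here $\TT$ has volume one. The de Rham operator $\sum_j\tilde c(e_j)\partial_{e_j}$ is invariant and defines
$$d\in KK^\Gamma(R\otimes\cC,C_0(X))\ .$$

\begin{defn}
The $T$-duality class is
$$T:=(d\otimes\hat A)\circ([M]\otimes\cC)\in KK^\Gamma(A\otimes\cC,\hat A)\ .$$
\end{defn}

\begin{theorem}\label{thmkk}
Under the assumptions of \ref{assume} the class $T$ is invertible.
\end{theorem}

The proof occupies the next subsection and ends in \ref{finish}.

\subsection{The $T$-duality class is invertible}

\subsubsection{}\label{parallel}
The family (\ref{mut}) gives a continuous family of $\Gamma$-actions on $M$. They differ by scalar functions, so all are compatible with the given actions on the two algebras. This is a homotopy of equivariant bimodules. Replacing $\mu$ by $\mu_1$ therefore changes neither $T$ nor the class
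$$T'\in KK^\Gamma(\hat A\otimes\hat\cC,A)$$
of the opposite diagram. From now on we assume that $\mu$ is parallel.

The flat structure of $J$ gives a strongly continuous action of $\R^n$ by unitaries $U_v\colon\cH(x)\to\cH(x+v)$. At the arrow $\gamma$ it is given by $\tau_{\gamma^{-1}v}$, where $\Gamma$ acts on vectors through the linear part. As the multiplication of $J$ is parallel, (\ref{twistedaction}) intertwines $\tau_v\otimes U_v$ with $U_{\gamma v}$. We get a strongly continuous $C_0(X)$-linear action $\beta$ of $\R^n$ on $A$ with
\begin{equation}\label{beta}
(\beta_va)(x)=U_v^*\,a(x+v)\,U_v\ ,\qquad\gamma\circ\beta_v=\beta_{\gamma v}\circ\gamma\ .
\end{equation}

\subsubsection{}\label{composition}
Let $[M^*]\in KK^\Gamma(\hat A,\hat R\otimes A)$ and $\hat d$ be the two classes which define $T'$. The class $d$ commutes with $[M^*]$: both orders of composition are represented by the exterior tensor product of the modules, with the operator of $d$. Consequently
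\begin{equation}\label{product}
T'\circ(T\otimes\hat\cC)=(d\otimes\hat d\otimes A)\circ([\cN]\otimes\cC\otimes\hat\cC)\ ,
\end{equation}
where $[\cN]:=(R\otimes[M^*])\circ[M]$. Here $\cN$ is the Hilbert $R\otimes\hat R\otimes A$-module with fibers
\begin{align*}
\cN(x,y,x')&=\cK\big(M(x',y),M(x,y)\big)\\
&=\cK\big(\cH(x'),\cH(x)\big)\otimes\cP(x,y)^*\otimes\cP(x',y)\ .
\end{align*}
An element $a\in A$ acts from the left by $a(x)$, which is a compact operator on $\cN$. It acts from the right by $a(x')$.

Put $S:=\Lambda^*(V\oplus\hat V)_\C$. The class $d\otimes\hat d\otimes A$ is represented by the de Rham operator $\eth$ in the variables $(x,y)$ on $\cE:=L^2(\TT\times\TT;S)\otimes A$. The product (\ref{product}) lives on the Hilbert $A$-module
$$\cE':=\cN\otimes_{R\otimes\hat R\otimes A}\cE\ .$$
This is the completion of the compactly supported sections of $\cN\otimes S$ for the inner product $\iint\xi^*\xi'\,dx\,dy$.

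\subsubsection{}
For $v\in\R^n$ put $s_v(y):=s(x'+v,y)^*\otimes s(x',y)$. By (\ref{poincare}) this does not depend on the lifts of $x'$ and $y$, and
\begin{equation}\label{sv}
s_{v+k}(y)=\chi(-k\cdot y)\,s_v(y)\quad(k\in\Z^n)\ ,\qquad\nabla s_v=-2\pi i\,(v\cdot dy)\,s_v\ .
\end{equation}
Here $\nabla$ differentiates in $(v,y)$ at fixed $x'$. The operator $\Pi_v:=U_v\otimes s_v(y)$ is the parallel transport $M(x',y)\to M(x'+v,y)$. Since $\mu$ is parallel, we have
\begin{equation}\label{piequiv}
\gamma\circ\Pi_v=\Pi_{\gamma v}\circ\gamma\ .
\end{equation}

We give the fibers of $V$ the Lebesgue measure of $\R^n$, which is $\Gamma$-invariant. For $t\in[0,1]$ we let $A$ act on the Hilbert $A$-module $L^2(V;S)\otimes A$ by
$$(\rho_t(a)\phi)(v):=\beta_{tv}(a)\,\phi(v)\ .$$
By (\ref{beta}) this action is equivariant. The algebra $\cC\otimes\hat\cC$ acts on $S$ by $c$.

\begin{lem}\label{zak}
The formula
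$$(Z\phi)(x,y,x'):=\sum_{v\in\R^n,\ x'+v=x}\Pi_v\,\phi(v)(x')$$
for continuous compactly supported $\phi$ defines an equivariant unitary $Z\colon L^2(V;S)\otimes A\to\cE'$. It commutes with $c$ and carries $\rho_1$ to the left action of $A$.
\end{lem}
\begin{proof}
The vectors $v$ in the sum form a coset of $\Z^n$. By (\ref{sv}) the corresponding sections $s_v$ are orthonormal with respect to integration over $y$. Therefore
$$\iint(Z\phi)^*Z\phi\,dy\,dx=\int_\TT\ \sum_{x'+v=x}\phi(v)^*\phi(v)\,dx=\int_{\R^n}\phi(v)^*\phi(v)\,dv\ ,$$
and $Z$ is isometric.

Let $\xi$ be a compactly supported section of $\cN\otimes S$. Using a partition of unity, assume that $x-x'$ lies in a small ball on its support. There we can choose a lift $v$ of $x-x'$ continuously and write $\xi=\psi\otimes s_v$. The Fej\'er means of $\psi$ in the variable $y$ converge uniformly. By (\ref{sv}), $\xi$ is thus a uniform limit of finite sums $\sum_k\psi_k\otimes s_{v+k}$ with $\psi_k$ independent of $y$. Such a sum is $Z\phi$ for $\phi(v+k):=U_{v+k}^*\psi_k$. So $Z$ has dense range, and it is unitary.

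Equivariance follows from (\ref{piequiv}). The assertion about $c$ is clear, and the last one follows from $a(x'+v)U_v=U_v(\beta_va)(x')$.
\end{proof}

\subsubsection{}
Write $v_j:=v\cdot e^j$. On the field $L^2(V;S)$ over $X$ we consider the invariant operator
$$\osc:=\sum_{j=1}^n\big(\tilde c(e_j)\,\partial_{e_j}-2\pi i\,\tilde c(e^j)\,v_j\big)\ .$$

\begin{lem}\label{oscillator}
The triples $(L^2(V;S)\otimes A,\ \rho_t\otimes c,\ \osc\otimes1)$, $t\in[0,1]$, form a homotopy of cycles. Their class is $A\otimes\sigma$ for an invertible $\sigma\in KK^\Gamma(\cC\otimes\hat\cC,C_0(X))$.
\end{lem}
\begin{proof}
In the chosen frame $\osc$ does not depend on the point of $X$. It anticommutes with the operators $c(\cdot)$. The operators $\epsilon_j:=i\,\tilde c(e_j)\tilde c(e^j)$ are commuting even self-adjoint involutions, and
$$\osc^2=\sum_j\big(-\partial_{e_j}^2+4\pi^2v_j^2-2\pi\epsilon_j\big)\ .$$
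The harmonic oscillator $-\partial^2+4\pi^2v^2$ on the line has the simple eigenvalues $2\pi(2k+1)$, $k\ge0$. Hence $\osc$ is essentially self-adjoint on smooth compactly supported functions and has compact resolvent. Its kernel is $\exp(-\pi|v|^2)\,S_0$, where $S_0\subseteq S$ is the subbundle on which all $\epsilon_j$ equal $1$.

The operator $\tilde c(e_j)$ anticommutes with $\epsilon_j$ and commutes with the other $\epsilon_k$. So the $2^n$ joint eigenspaces have the same rank, and $S_0$ has rank $2^{2n}/2^n=2^n$. The fibers of $\cC\otimes\hat\cC$ are matrix algebras of size $2^n$, and they act on $S_0$. Thus $\ker\osc$ is a graded equivariant imprimitivity bimodule between $\cC\otimes\hat\cC$ and $C_0(X)$. Let $\sigma$ be its class.

We check (K2) over $C([0,1],A)$. If $a\in A$ is smooth for $\beta$ and has compact support in $X$, then
$$[\osc\otimes1,\rho_t(a)]=t\sum_j\tilde c(e_j)\,\rho_t(\partial_ja)\ ,$$
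where $\partial_j$ is the derivative of $\beta$ in the direction $e_j$. This is bounded, uniformly in $t$. Next let $a$ be arbitrary, and let $\phi$ be a continuous compactly supported $S$-valued function on $V$. The function $(t,v)\mapsto\beta_{tv}(a)\phi(v)$ is norm continuous with compact support, so it is a uniform limit of finite sums of elementary tensors with supports in a fixed compact set. It follows that $\rho_t(a)(k\otimes1)$ is compact over $C([0,1],A)$ if $k$ is a rank one operator with range spanned by $\phi$. By approximation this holds for every compact $k$. Hence $\rho_t(a)(1+\osc^2)^{-1}$ is compact.

At $t=0$ the operator commutes with the left action in the graded sense, and it has a uniform spectral gap. So the complement of its kernel contributes zero, and the class is $A\otimes\sigma$.
\end{proof}

\subsubsection{}
We can now evaluate (\ref{product}).

\begin{prop}\label{inverse}
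We have $T'\circ(T\otimes\hat\cC)=A\otimes\sigma$.
\end{prop}
\begin{proof}
Writing $x=x'+v$, the operators $\Pi_v$ identify $\cN(x,y,x')$ with the fiber of $A$ at $x'$. Call a compactly supported section of $\cN$ smooth if, under this identification, all its derivatives in $(v,y)$ exist in norm and are continuous in all variables. Smooth sections are dense, by partitions of unity and convolution. The flat structure of $\cH$ and the connection of $\cP$ give a metric connection $\nabla$ on $\cN$ in the directions $(x,y)$. By (\ref{sv}), under the identification it has the connection form $-2\pi i\,v\cdot dy$. On smooth sections of $\cN\otimes S$ we define the symmetric operator
$$\eth':=\sum_j\big(\tilde c(e_j)\nabla_{e_j}+\tilde c(e^j)\nabla_{e^j}\big)\ .$$
For smooth compactly supported $\phi$ we have
$$\nabla_{e_j}Z\phi=Z\partial_{e_j}\phi\ ,\qquad\nabla_{e^j}Z\phi=-2\pi i\,Z(v_j\phi)\ .$$
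The closure of $\eth'$ is thus a symmetric extension of the self-adjoint operator $Z(\osc\otimes1)Z^*$, and so equals it. By Lemmas \ref{zak} and \ref{oscillator}, $(\cE',\eth')$ is a cycle with class $A\otimes\sigma$.

It remains to see that this cycle represents (\ref{product}). Let $\xi\in\cN$ be smooth. Then $\theta_\xi$ and $\theta_\xi^*$ preserve smooth sections, which are cores for $\eth$ and $\eth'$. The Leibniz rule gives
$$\eth'\theta_\xi-\theta_\xi\eth=\sum_j\big(\tilde c(e_j)\,\theta_{\nabla_{e_j}\xi}+\tilde c(e^j)\,\theta_{\nabla_{e^j}\xi}\big)\ .$$
This is bounded. Taking adjoints gives the same for $\theta_\xi^*$. The action of $\cC\otimes\hat\cC$ commutes with both operators in the graded sense. So (K3) applies to the bimodule $\cN\otimes\cC\otimes\hat\cC$.
\end{proof}

\subsubsection{}\label{finish}
We finish the proof of Theorem \ref{thmkk}. By Proposition \ref{inverse} the class $T\otimes\hat\cC$ has a left inverse, and hence so has $T\otimes\hat\cC\otimes\cC$. Since $\hat\cC\otimes\cC$ is equivariantly Morita equivalent to $C_0(X)$, the class $T$ has a left inverse. By \ref{opposite} we can apply Proposition \ref{inverse} to the opposite diagram. It shows that $T\circ(T'\otimes\cC)$ is invertible. So $T$ also has a right inverse. \qed

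\subsection{Consequences}

\subsubsection{}
Consider a $T$-duality diagram of rank $n$ over a stack $B$ which is presented by a second countable locally compact Hausdorff groupoid $\Gamma$ with a Haar system.

\begin{cor}\label{cork}
Assume that $V$ has a Euclidean metric. This is the case if $\Gamma$ is proper, or if the structure group of $V$ reduces to a finite subgroup of $GL(n,\Z)$. Then
$$T\colon K^*(E,G+V)\to K^*(\hat E,\hat G)$$
is an isomorphism. More generally, for every separable graded $\Gamma$-$C^*$-algebra $A'$ the class $T$ induces a $KK$-equivalence between $(A\otimes\cC\otimes A')\rtimes\Gamma$ and $(\hat A\otimes A')\rtimes\Gamma$, for both the full and the reduced crossed product.
\end{cor}
\begin{proof}
A proper groupoid as above has a cut-off function \cite[Sec.~6]{Tu}. Averaging any metric on $X\times\R^n$ against it gives an invariant one. A finite subgroup of $GL(n,\Z)$ preserves a scalar product on $\R^n$, which induces a metric on $V$. The remaining assertions follow from Theorem \ref{thmkk} and (K1).
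\end{proof}

\subsubsection{}
An orbispace is presented by a proper \'etale groupoid, and the counting measures form a Haar system. So Corollary \ref{cork} answers the question of \cite[Sec.~1.2]{BSS} for all second countable locally compact orbispaces, in every rank and with arbitrary monodromy.

Finally let $B=[Y/H]$, where a second countable compact group $H$ acts on a second countable locally compact space $Y$. By the Green--Julg theorem the groups in Corollary \ref{cork} are twisted $H$-equivariant $K$-groups with compact supports. For $T$-dual equivariant principal $\TT$-bundles $E_Y,\hat E_Y$ over $Y$ we obtain
$$T\colon K_H^{*+n}(E_Y,G)\xrightarrow{\ \cong\ }K_H^*(\hat E_Y,\hat G)$$
for every $n$. This is the case left open in \cite{DS}.

\end{document}
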